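\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dul}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}

\title[Cyclicity of slow-fast Darboux systems]{Sharp bounds for the cyclicity of quadratic slow-fast Darboux systems with a two-saddle loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the closed period annulus of the system with first integral $(y-x^2)^\ep(1-y)$ has cyclicity exactly two under quadratic deformations, for every $\ep>0$. Under deformations of degree $n$ and order $k$, with $\ep\ne1$, its cyclicity is at most $k(n-1)+1$.
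\end{abstract}
\maketitle

\section{Introduction}

Let $\cF_\ep$, $\ep>0$, be the quadratic plane foliation with first integral $(y-x^2)^\ep(1-y)$. Its closed orbits surround a center and fill the region $\Pi$ between a parabola and a line. The boundary of $\Pi$ is a two-saddle loop. At $\ep=0$ the parabola consists of singular points, so the family is slow-fast. Given a polynomial deformation $\cF_{\ep,\delta}$, let $Z(\ep)$ be the cyclicity of the closure $\bar\Pi$. Bobie\'nski and Gavrilov \cite{BG} proved that $Z(\ep)$ is bounded uniformly in $\ep$, following the analogous result of \cite{BMN} for pseudo-Abelian integrals. Their bound is not explicit. A bound for the number of limit cycles of all plane vector fields of a given degree has since been announced in \cite{O}; it would imply their theorem, and it is not explicit either. Our aim is to compute $Z(\ep)$ for quadratic deformations and to estimate it explicitly in every degree.

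The question is also a part of the program of finding the cyclicity of the period annuli of quadratic systems \cite{Z,I98}. For reversible centers, to which $\cF_\ep$ belongs, only special cases are settled, see \cite{MZ}. A few rational values of $\ep$ lead to elliptic integrals \cite{GGI}. For the Hamiltonian value $\ep=1$ the open annulus has cyclicity two \cite{I96}, while for the loop Gavrilov and Iliev \cite{GI} obtained the upper bound three. The blown up limit $\ep\to0$ has the first integral $e^{-y}(y-x^2)$. The Chebyshev property of its integrals was conjectured by Dumortier and Roussarie \cite{DR09} and proved in \cite{LLL,LL}.

There are three difficulties. For irrational $\ep$ the usual Picard--Fuchs methods do not apply to the pseudo-Abelian integrals. These integrals may vanish identically, and then higher order terms matter. Finally, a two-saddle loop can produce alien limit cycles, which the integrals do not see \cite{DR06}.

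We study the integrals through their Mellin (Laplace) transforms, a tool already used in \cite{BM,N}. Here the transforms are quotients of Gamma functions, and the position of their zeros and poles implies a Chebyshev property. Higher order terms are reduced to the same integrals by a variant of Fran\c{c}oise's algorithm \cite{F}. Near the loop we use, as in \cite{G,BG}, the relation between complex Dulac maps and holonomies. Replacing the argument principle by Cauchy integrals, we show that for $\ep\neq1$ the loop produces no more cycles than the integrals predict.

\section{Statement of the result}

Put
\[
u=1-y,\quad v=y-x^2,\quad p=\frac1{1+\ep},\quad q=\frac{\ep}{1+\ep},\quad \omega_0=pv\,du+qu\,dv .
\]
Then $\cF_\ep$ is given by $\omega_0=0$, and $\Pi=\{u>0,\ v>0\}$. The first integral
\[
\tau=-p\log(u/p)-q\log(v/q),\qquad \omega_0=-uv\,d\tau,
\]
increases from $0$ at the center to $\infty$ at the loop. A \emph{deformation of degree} $n\ge2$ is a family
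\[
\cF_{\ep,\delta}:\quad \omega(\delta)=0,\qquad \omega(0)=\omega_0,
\]
of real one-forms whose coefficients are polynomials of degree at most $n$, analytic in $\delta\in(\bbR^N,0)$. The cyclicity $Z(\ep)$ is the largest number of limit cycles which occur in arbitrarily small neighborhoods of $\bar\Pi$ for arbitrarily small $\delta$. Cycles born at the center and at the loop are included. We write $Z_n(\ep)$ for the cyclicity in the family of all forms of degree at most $n$, so that $Z(\ep)\le Z_n(\ep)$.

\begin{theorem}\label{th:quad}
$Z_2(\ep)=2$ for every $\ep>0$.
\end{theorem}

Parameterize by $\tau$ the segment of $\{x=0\}$ joining the center to the parabola, and let $\Delta(\tau,\delta)$ be the displacement of the counterclockwise return map. The germs $\Delta(\tau,\cdot)$ generate the Bautin ideal $\cB\subset\bbR\{\delta\}$. Let $\fm$ be the maximal ideal of $\bbR\{\delta\}$.

\begin{definition}
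The \emph{order} of the deformation is the least $k\ge1$ such that $\cB\cap\fm^{k+1}\subset\fm\cB$.
\end{definition}

The order is finite by the Artin--Rees lemma. For $N=1$ it is the order of the first nonzero Melnikov function. It equals one whenever $\cB$ has generators with linearly independent differentials at $0$.

\begin{theorem}\label{th:main}
Let $\ep\ne1$. For every deformation of degree $n$ and order $k$,
\[
Z(\ep)\le k(n-1)+1 .
\]
If $\ep$ is irrational, then $Z(\ep)\le k(n-2)+2$, and this bound is attained for $k=1,2$ and every $n$.
\end{theorem}

Thus for $\ep\neq 1$ and deformations of order one the optimal uniform bound is $n$. No bound linear in $n$ holds for all deformations.

\begin{theorem}\label{th:lower}
$Z_n(\ep)\ge\frac38n^2-2$ for all $\ep>0$ and $n\ge2$.
\end{theorem}

Two steps of the proof are of independent interest. The first concerns the pseudo-Abelian integrals
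\[
I_\omega(\tau)=\oint\frac{\omega}{uv},
\]
taken counterclockwise over the ovals of level $\tau$. The second lowers the bound of \cite{GI} from three to two, a number which is attained by an example in that paper.

\begin{theorem}\label{th:int}
Let $\ep>0$ and $\deg\omega\le n$. If $I_\omega\not\equiv0$, then $I_\omega$ has at most $n$ zeros on $(0,\infty)$, counted with multiplicity. The bound is attained for every irrational $\ep$.
\end{theorem}

\begin{theorem}\label{th:ham}
Under quadratic deformations, a nondegenerate two-saddle loop of a quadratic Hamiltonian system has cyclicity at most two.
\end{theorem}

\begin{remark}
For $n\ge3$ we do not obtain an explicit bound for $Z_n(\ep)$ in terms of $n$ alone, and Theorem \ref{th:main} leaves out $\ep=1$. As in \cite{BG}, the size of the admissible $\delta$ depends on $\ep$. The theorem of \cite{BG} is recovered in Remark \ref{rem:unif}.
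\end{remark}

Below, $C$ denotes various positive constants, and $A\asymp B$ means that $A/C\le B\le CA$.

\section{The integrable foliation $\cF_{\ep,0}$}

\subsection{Laplace transforms of pseudo-Abelian integrals}
A form or a vector field is \emph{even} if the reflection $x\mapsto-x$ preserves it, and \emph{odd} if the reflection changes its sign. The form $\omega_0$ is even, and $I_\omega=0$ for even $\omega$. Give $x,dx$ the weight $\frac12$ and $y,dy$ the weight $1$. The space $\Omega_m$ of odd polynomial forms of weight at most $m+\frac12$ consists of the forms
\[
A(u,v)\,dx+xB(u,v)\,dy,\qquad \deg A\le m,\quad \deg B\le m-1,
\]
because $x^2=1-u-v$. It contains the odd part of every form of degree at most $m$. Put
\[
G_m(s)=\frac{\Gamma(ps-1)\,\Gamma(qs-1)}{p^{ps}q^{qs}\,\Gamma(s+m-\frac12)},\qquad G_m=(s+m-\tfrac12)\,G_{m+1}.
\]
By Stirling's formula, $G_m(s)\sim Cs^{-m-2}$ as $s\to\infty$ with $|\arg s|\le5\pi/6$. Fix a real $s_0$ to the right of all poles, and let $\mathcal C$ be the union of the rays $\arg(s-s_0)=\pm3\pi/4$, oriented upwards. Let $V_m$ be the $(m+1)$-dimensional space of functions
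\begin{equation}\label{eq:F}
F(\tau)=\frac1{2\pi\ii}\int_{\mathcal C}S(s)G_m(s)e^{s\tau}ds,\qquad S\in\bbR[s],\quad\deg S\le m .
\end{equation}
The Laplace transform of $F$ is $SG_m$, and $V_m\subset V_{m+1}$. If $S\ne0$, then $F$ is asymptotic to a nonzero multiple of $\tau^{m+1-\deg S}$ as $\tau\to0$. We write $(a)_i=a(a+1)\cdots(a+i-1)$.

\begin{proposition}\label{pr:laplace}
\begin{itemize}
\item[(a)] If $\omega\in\Omega_m$, then $I_\omega\in V_m$.
\item[(b)] Up to nonzero factors, the integrals of $x^{2j+1}u^i\,dy$ ($j\ge0$, $i\ge-1$) and of $x\,dv$ have the Laplace transforms $(ps-1)_{i+1}G_{i+j+1}$ and $(qs-1)G_1$.
\item[(c)] If $\ep\ne1$ and $m\ge1$, the integrals of $x\,dv,\ x\,dy,\ x^3dy,\dots,x^{2m-1}dy$ form a basis of $V_m$.
\item[(d)] If $\ep$ is irrational, or if $i=1$, then $I_{xu^idy}\in V_{i+1}\setminus V_i$. If $\ep$ is irrational, or if $m=2$ and $\ep\ne1$, the integrals of $x\,dv,\ x\,dy,\ xu\,dy,\dots,xu^{m-1}dy$ form a basis of $V_m$.
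\end{itemize}
\end{proposition}

\begin{proof}
For $\omega=A\,dx+xB\,dy$ we have $\omega_0\wedge\omega=-R\,dx\wedge dy$, where
\[
R=(qu-pv)A+2qu(1-u-v)B .
\]
Thus $\deg R\le m+1$ and $R(p,q)=0$. The Laplace transform of $I_\omega$ is
\[
\iint_\Pi e^{-s\tau}d\tau\wedge\frac{\omega}{uv}
=\frac1{p^{ps}q^{qs}}\iint_{\substack{u,v>0\\u+v<1}}\frac{u^{ps-2}v^{qs-2}R(u,v)}{\sqrt{1-u-v}}\,du\,dv .
\]
By Dirichlet's formula, a monomial $u^iv^j$ of $R$ contributes
\[
\sqrt\pi\,(ps-1)_i\,(qs-1)_j\,(s+i+j-\tfrac32)_{m+1-i-j}\;G_m(s).
\]
The polynomial factor has leading term $\sqrt\pi\,p^iq^js^{m+1}$. These terms cancel because $R(p,q)=0$, which proves (a). The same formula of Dirichlet, for $R=2qu^{i+1}(1-u-v)^{j+1}$ and $R=2pv(1-u-v)$, gives (b).

In (c), the last $m$ forms give all polynomials $S$ with $S(1/p)=0$. The first form gives one with $S(1/p)\neq0$, since $p\ne q$. Finally, $I_{xu^idy}\in V_i$ only if $(ps-1)_{i+1}$ vanishes at $s=\frac12-i$. This is impossible if $p$ is irrational or $i=1$. Together with (c) for $m=1$, this gives (d).
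\end{proof}

\subsection{Positivity of Hankel determinants}
For a function $G$ of polynomial growth on $\mathcal C$ and for $\tau>0$, put
\[
\Lambda(\phi)=\frac1{2\pi\ii}\int_{\mathcal C}\phi(s)G(s)e^{s\tau}ds,\qquad J(\tau)=\Lambda(1),
\]
\[
H_l[G]=\det\big(\Lambda(s^{i+j})\big)_{0\le i,j<l},\qquad T_l[G]=(-1)^{l(l-1)/2}H_l[G],\qquad T_0=1 .
\]
As $\Lambda(s^i)=J^{(i)}$, the function $T_l[G]$ is the Wronskian of $J^{(l-1)},\dots,J',J$. Such determinants are familiar from the theory of total positivity \cite{K}. We need the following form of Christoffel's identity, compare \cite[\S2.5]{Sz}. If $G=(s-b)W$, then
\begin{equation}\label{eq:chr}
\begin{split}
T_{l+1}[G]\,T_l[(s-a)W]={}&T_{l+1}[(s-a)W]\,T_l[G]\\
&+(a-b)\,T_{l+1}[W]\,T_l[(s-a)G].
\end{split}
\end{equation}
To check it, let $\Lambda$ be attached to $W$ and put $\mathbf r_i=(\Lambda(s^{i+j}))_{0\le j\le l+1}$. Write $[\xi,\xi']$ for the determinant with rows $\mathbf r_0,\dots,\mathbf r_{l-1},\xi,\xi'$. For $\mathbf r=\mathbf r_l$, $\mathbf a=(a^j)$, $\mathbf b=(b^j)$ and $\mathbf e=(0,\dots,0,1)$, column operations give
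\begin{align*}
[\mathbf r,\mathbf e]&=H_{l+1}[W],&[\mathbf r,\mathbf a]&=(-1)^{l+1}H_{l+1}[(s-a)W],\\
[\mathbf a,\mathbf b]&=(b-a)H_l[(s-a)G],&[\mathbf e,\mathbf a]&=(-1)^{l+1}H_l[(s-a)W].
\end{align*}
So \eqref{eq:chr} is the Pl\"ucker relation $[\mathbf r,\mathbf e][\mathbf a,\mathbf b]=[\mathbf r,\mathbf a][\mathbf e,\mathbf b]-[\mathbf r,\mathbf b][\mathbf e,\mathbf a]$.

We say that a rational function is of \emph{class} $l$ if it can be written as
\[
G=\frac{(s-b_1)\cdots(s-b_{N_0})}{(s-a_1)\cdots(s-a_{N_1})},\qquad N_1\ge N_0+l,\qquad b_j\le a_{j+l}\quad(j\le N_0),
\]
where $s_0>a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$ are real. Common factors are allowed. A function of class $l+1$ is of class $l$, and it remains of class $l$ when one factor of the denominator is deleted.

\begin{proposition}\label{pr:rat}
If $G$ is of class $l$, then $T_l[G]>0$ for all $\tau>0$.
\end{proposition}

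\begin{proof}
Suppose first that $N_0=0$. A nontrivial combination of $J,\dots,J^{(l-1)}$ is a nonzero solution of $\prod_i(d/d\tau-a_i)F=0$. By Rolle's theorem it has at most $N_1-1$ real zeros, and at least $N_1-l$ of them are at $\tau=0$. Hence it has no positive zero of multiplicity $l$, so $T_l[G]\ne0$. As $\tau\to0$, $T_l[G]$ is asymptotic to the Wronskian of $\tau^i/i!$, $N_1-l\le i<N_1$, which is positive.

In general we use induction on the class, and then on $N_0$. Let $G$ be of class $l+1$ with $N_0\ge1$. Take $b=b_{N_0}$, $a=a_{N_0+l+1}\ge b$ and $W=G/(s-b)$. Both $W$ and $(s-a)W$ are of class $l+1$ with $N_0-1$ factors in the numerator, while $(s-a)G$ is of class $l$. By \eqref{eq:chr}, $T_{l+1}[G]>0$.
\end{proof}

\subsection{The Chebyshev property}
Let $m\ge1$. From now on $a_1\ge a_2\ge\cdots$ is the list of the numbers $(1-i)/p$ and $(1-i)/q$, $i\ge0$, with repetitions, and $b_j=\frac32-m-j$, $j\ge1$. These are the poles of the two Gamma factors in the numerator of $G_m$, and of the Gamma factor in its denominator. For $t>0$ the number of $a_i>-t$ is $\lceil pt\rceil+\lceil qt\rceil+2$, which lies in $[t+2,t+4]$. Therefore
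\begin{equation}\label{eq:inter}
a_{j+m+1}>b_j,\qquad a_j=-j+O(1).
\end{equation}

Let $F\neq0$ be given by \eqref{eq:F}. Its \emph{multiplicity at the loop} is the largest $\nu$ such that $(s-a_1)\cdots(s-a_\nu)$ divides $S$. Shifting the contour to the left, we expand $F$ asymptotically as $\operatorname{Re}\tau\to+\infty$, uniformly for bounded $\operatorname{Im}\tau$. The expansion is in the scale $e^{a_1\tau},e^{a_2\tau},\dots$, where a repeated exponent $a$ gives the two terms $\tau e^{a\tau},e^{a\tau}$. We have $\nu\le m$ and $a_{m+2}>b_1$. Hence \emph{the leading term of $F$ is the $(\nu+1)$-th term of this scale}.

\begin{proposition}\label{pr:cheb}
The function $F$ has at most $\deg S-\nu$ zeros on $(0,\infty)$, counted with multiplicity.
\end{proposition}

\begin{proof}
Put $G=(s-a_1)\cdots(s-a_\nu)G_m$. Then $F$ is a combination of $J$ and its first $\deg S-\nu$ derivatives. By the Wronskian criterion for extended complete Chebyshev systems, it suffices to prove that $T_l[G]>0$ for $l\le m+1-\nu$.

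Consider the functions
\[
G^{(K)}(s)=C_K\prod_{j\le K}(s-b_j)\Big/\prod_{\nu<i\le K+m+1}(s-a_i),\qquad G^{(K)}(s_0)=G(s_0)>0 .
\]
By \eqref{eq:inter} they are positive multiples of functions of class $m+1-\nu$. Pair $b_j$ with $a_{j+m+1}$. This shows that their logarithmic derivatives converge, and are $O(1/(1+|s|))$ uniformly in $K$, on $\mathcal C$ and to the right of it. The limit and $G'/G$ have the same derivative, by the partial fraction series for $(\log\Gamma)''$, and both tend to $0$ at $+\infty$. So they coincide. Thus $G^{(K)}\to G$ with a uniform polynomial bound on $\mathcal C$, and Proposition \ref{pr:rat} gives $T_l[G]\ge0$. The inequalities in \eqref{eq:inter} are strict. Hence the same argument gives $T_l[G_\xi]\ge0$ for
\[
G_\xi=\Big(1-\frac{\xi}{s-b_j}\Big)G,
\]
for any fixed $j$ and all small real $\xi$.

Suppose that $l\le m+1-\nu$ is the least index for which $T_l[G]$ vanishes at some $\tau_0>0$. At $\tau_0$ there is a monic polynomial $U$ of degree $l-1$ with $\Lambda(s^iU)=0$ for $0\le i<l$. The function $\xi\mapsto T_l[G_\xi](\tau_0)$ has a minimum at $0$. By Jacobi's formula, its derivative there is
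\[
\pm T_{l-1}[G]\,\Lambda\Big(\frac{U^2}{s-b_j}\Big)=\pm T_{l-1}[G]\,U(b_j)\,\Lambda\Big(\frac{U}{s-b_j}\Big).
\]
Let $\tilde F\in V_m$ have the Laplace transform $UG$. For all large $j$ we obtain
\[
0=\Lambda\Big(\frac{U}{s-b_j}\Big)=\int_0^{\tau_0}e^{b_j(\tau_0-\tau)}\tilde F(\tau)\,d\tau .
\]
The $b_j$ form an arithmetic progression, so the Weierstrass approximation theorem gives $\tilde F=0$ on $[0,\tau_0]$. This is impossible, since $U\ne0$.
\end{proof}

\section{The perturbed foliation $\cF_{\ep,\delta}$ and its displacement map}\label{sec:pert}

We use a standard property of ideals of coefficients \cite[\S4.3]{R}. Let $\Phi(z,\delta)$ be holomorphic near $U\times\{0\}$, where $U$ is a connected Riemann surface. The ideal generated by the germs $\Phi(z,\cdot)$ is the same whether $z$ runs over $U$ or over an arc of $U$. If $\beta_1,\dots,\beta_l$ generate it, then locally $\Phi=\sum\beta_i\Phi_i$ with holomorphic $\Phi_i$. Consequently, for every compact set $K\subset U$ which contains an arc,
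\begin{equation}\label{eq:bautin}
\max_{K}|\Phi(\cdot,\delta)|\asymp\max_i|\beta_i(\delta)|\qquad(\delta\to0).
\end{equation}

Choose generators $\beta_i$ of $\cB$ and put $\eta=\eta(\delta)=\max|\beta_i(\delta)|$. If $\eta=0$, the return map is the identity and there are no limit cycles to count. Every sequence $\delta\to0$ with $\eta\ne0$ has a subsequence along which
\[
\Delta(\tau,\delta)/\eta\longrightarrow M(\tau)\not\equiv0 ,
\]
locally uniformly wherever $\Delta$ is continued analytically. We call $M$ a \emph{principal part}.

Suppose that the return map is conjugated by an analytic family of maps, equal to the identity at $\delta=0$. The division by the $\beta_i$ shows that $\Delta(\tau,\cdot)$ changes by an element of $\fm\cB$, so $\cB$ and $M$ do not change. This covers changes of the cross-section, and changes of coordinates close to the identity. Inverting the return map changes the sign of $M$.

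\begin{proposition}\label{pr:exact}
Let $\ep\ne1$ and $m\ge1$. Every $\omega\in\Omega_m$ is uniquely the sum of a combination of the forms in Proposition \ref{pr:laplace}(c) and of a Lie derivative $\Lie_Y\omega_0$, where $Y$ is an odd polynomial vector field of weight at most $m-\frac32$.

Let $m\ge2$, and suppose moreover that $m=2$ or $\ep$ is irrational. Then the same holds for odd forms of degree at most $m$, with the forms in Proposition \ref{pr:laplace}(d) and $\deg Y\le m-1$.
\end{proposition}

\begin{proof}
The identity
\[
\Lie_Y\omega_0=-Y(uv)\,d\tau-uv\,d(Y\tau)
\]
shows that $\Lie_Y\omega_0$ has zero integral. If $\Lie_Y\omega_0=0$, it also shows that $Y\tau$ is constant on each oval. For odd $Y$ the function $Y\tau$ is odd, so it vanishes. Thus $\omega_0(Y)=0$, and Cartan's formula gives $i_Yd\omega_0=0$. Since $d\omega_0=(q-p)\,du\wedge dv\not\equiv0$, we get $Y=0$.

It remains to count dimensions. In the first statement, $Y=A\partial_x+xB\partial_y$ with $A,B$ of degree at most $m-1$ in $u,v$. These fields form a space of dimension $m(m+1)$, and $\dim\Omega_m=(m+1)^2$. In the second statement the two dimensions are $m(m+1)/2$ and $(m+1)(m+2)/2$. In both cases the difference is $m+1$, and the $m+1$ listed forms have independent integrals.
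\end{proof}

\begin{proposition}\label{pr:principal}
Let $\ep\ne1$, and consider a deformation of degree $n$ and order $k$. Every principal part lies in $V_m$ with $m=k(n-1)+1$. If $n=2$ or $\ep$ is irrational, one can take $m=k(n-2)+2$.
\end{proposition}

\begin{proof}
Write $\omega(\delta)=\sum\delta^\alpha\omega_\alpha$. Each $\omega_\alpha$ has weight at most $2+|\alpha|(n-1)$. Odd monomial forms have half-integer weights, so the odd part of $\omega_\alpha$ lies in $\Omega_{|\alpha|(n-1)+1}$. Decompose it by Proposition \ref{pr:exact}; the field $Y$ has weight less than $|\alpha|(n-1)$. Pull $\omega(\delta)$ back by the time $-\delta^\alpha$ map of $Y$. This subtracts $\Lie_Y\omega_0$ from $\omega_\alpha$, otherwise changes only terms of order greater than $|\alpha|$, and preserves all the weight bounds. Treat $|\alpha|=1,\dots,k$ in turn. The family becomes
\[
\omega_{\rm even}(\delta)+\sum_{i=0}^m\mu_i(\delta)\theta_i+O(|\delta|^{k+1}),\qquad\mu_i\in\fm ,
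\]
where $\omega_{\rm even}$ is even and $\theta_0,\dots,\theta_m$ are the forms in Proposition \ref{pr:laplace}(c). For the second assertion, proceed in the same way with the bounds $\deg\omega_\alpha\le2+|\alpha|(n-2)$ and the forms in (d).

The return map of $\omega_{\rm even}(\delta)$ is the identity, by symmetry. Hence, for each $\tau$,
\[
\Delta(\tau,\cdot)\equiv\sum_i\mu_i\big(I_{\theta_i}(\tau)+O(\delta)\big)\pmod{\fm\cB+\fm^{k+1}} .
\]
Evaluate at $m+1$ points $\tau_j$ with $\det I_{\theta_i}(\tau_j)\neq0$. Cramer's rule gives $\mu_i\equiv\mu_i'\pmod{\fm^{k+1}}$ for some $\mu_i'\in\cB$. Therefore
\begin{equation}\label{eq:pp}
\Delta(\tau,\cdot)-\sum_i\mu_i'I_{\theta_i}(\tau)\in\cB\cap(\fm\cB+\fm^{k+1})=\fm\cB .
\end{equation}
Elements of $\fm\cB$ are $o(\eta)$, so $M$ is a combination of the $I_{\theta_i}$.
\end{proof}

\section{The Dulac maps and the two-saddle loop}\label{sec:loop}

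\subsection{Analytic continuation of the Dulac maps}
Put $r=\min(p,q)/\max(p,q)$. The line $\{x=0\}$ meets the loop at two points. Near one of them $z=e^{-\tau/\min(p,q)}$ is an analytic coordinate on this line, and near the other so is $\zeta=e^{-\tau/\max(p,q)}$. The two saddles define Dulac maps $\dul_1,\dul_2:z\mapsto\zeta$, both equal to $z^r$ at $\delta=0$. Limit cycles near the loop correspond to solutions of $\dul_1(z)=\dul_2(z)$.

We recall the classical properties of these maps, see \cite[Section 2]{G}. Fix $\Theta>0$. There are $\rho_0>0$ and $0<\gamma<1$ such that $\dul_i(z_i+w)$ is holomorphic in $(w,\delta)$ for $0<|w|<\rho_0$, $|\arg w|<\Theta$ and small complex $\delta$. Uniformly in this domain,
\begin{gather}
\dul_i(z_i+w)=\zeta_i+c_iw^{r_i}\big(1+O(|w|^\gamma)\big),\label{eq:dulac}\\
\dul_i(z_i+e^{-2\pi\ii}w)=h_i\big(\dul_i(z_i+w)\big).\label{eq:hol}
\end{gather}
Here $z_i,\zeta_i,c_i,r_i$ are real analytic in $\delta$, with values $0,0,1,r$ at $\delta=0$. The holonomy $h_i$ is holomorphic in $(\zeta,\delta)$ near the origin, and fixes $\zeta_i$ with multiplier $e^{-2\pi\ii r_i}$. The inverse of $\dul_i$ has the same properties with exponent $1/r_i$. By Cauchy's estimates, \eqref{eq:dulac} may be differentiated.

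(For the remainder in \eqref{eq:dulac}, bring the saddle analytically to the orbital form $\dot X=X$, $\dot Y=-Y(r_i+O(XY))$. Follow the solution through $(w,1)$ for the time $-\log|w|$, and then for the time $-\ii\arg w$. Along this path $|XY|$ is bounded by a positive power of $|w|$.)

\subsection{The imaginary part of the return map}
For the rest of this section $\ep\ne1$, so $r<1$. Fix a sequence $\delta\to0$ with principal part $M\in V_m$, and let $\nu$ be the multiplicity of $M$ at the loop. Pass to a subsequence, number the saddles suitably, and translate $z$ and $\zeta$, so that
\[
z_1=\zeta_1=0,\qquad\zeta_2=-b\le0 .
\]
Put $E=\dul_2^{-1}$ and $\cP=E\circ\dul_1$. Take $\rho_0$ small, $|z|\le\rho_0$, and $|\arg z|$ at most slightly larger than $\pi$. Then $|\arg\dul_1(z)|$ stays below a constant smaller than $\pi$, and adding $b$ does not increase it. So $\cP$ is holomorphic in this sector and continuous at its vertex. By Section \ref{sec:pert},
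\[
f_\delta(z)=\frac{\cP(z)-z}{\eta}\longrightarrow f(z)=\mathrm{const}\cdot zM ,
\]
with a nonzero constant, locally uniformly for $z\ne0$. Limit cycles near the loop give positive zeros of $f_\delta$. The exponents of $z$ in the expansion of $f$ come from two lists,
\begin{equation}\label{eq:lists}
0,1,2,\dots\qquad\text{and}\qquad e_i=1+(i-1)r,\quad i\ge0 .
\end{equation}
A common exponent $e$ gives the two terms $z^e\log z$ and $z^e$. For $0<t\le\rho_0$ put
\[
g(t)=\operatorname{Im}f_\delta(te^{\ii\pi}).
\]

\begin{proposition}\label{pr:jump}
The function $g$ has finitely many zeros or vanishes identically. There is $\gamma'>0$ such that $|g(t)|\le Ct^{\gamma'}$. Fix $i\ge1$ and $\vartheta>0$. If $\delta$ is small and $g$ vanishes at $t_1<\dots<t_i$, then
\begin{equation}\label{eq:jump}
|g(t)|\le Ct^{e_i-\vartheta}\qquad(t\ge t_i).
\end{equation}
The constants do not depend on $\delta$.
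\end{proposition}

\begin{proof}
Let $\arg z$ be close to $\pi$, put $\zeta=\dul_1(z)$, and suppose that $b\le c_0|\zeta|$, where $c_0$ is a small constant. By \eqref{eq:hol},
\[
\cP(z)-\cP(e^{-2\pi\ii}z)=E(h_2(\zeta))-E(h_1(\zeta)).
\]
Both points $h_i(\zeta)$ lie in a disc about $|\zeta|e^{-\ii\pi r}$ whose radius is a small fraction of $|\zeta|$. On this disc $E'$ is nearly constant. Thus
\begin{equation}\label{eq:comp}
|\cP(z)-\cP(e^{-2\pi\ii}z)|\asymp|\zeta|^{1/r_2-1}|h_1(\zeta)-h_2(\zeta)| .
\end{equation}
Apply this on a fixed small disc of values of $z$, where the left side is $O(\eta)$. By \eqref{eq:bautin}, $|h_1-h_2|\le C\eta$ on a fixed disc about $\zeta=0$. We have $h_1(0)=0$, while $h_2$ fixes $-b$ with a multiplier bounded away from $1$. Hence
\begin{equation}\label{eq:b}
b\asymp|h_1(0)-h_2(0)|\le C\eta .
\end{equation}

Now let $\zeta=\zeta(t)=\dul_1(te^{\ii\pi})$. This is an injective function of $t$, with $\operatorname{Im}\zeta>0$ and $|\zeta|\asymp t^{r_1}$. By \eqref{eq:hol}, $\bar\zeta=h_1(\zeta)$. The argument of $E(\zeta)-z_2$ lies in $(-\pi/2,3\pi/2)$. If $g(t)=0$, this argument is $0$ or $\pi$. It is not $0$, because $\zeta$ is not real. So it is $\pi$, and \eqref{eq:hol} gives $\bar\zeta=h_2(\zeta)$. Thus $h_1=h_2$ at $\zeta(t)$. It follows that $g$ has finitely many zeros unless $h_1\equiv h_2$. In that case $b=0$, and $g\equiv0$ by \eqref{eq:comp}.

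If $g$ vanishes at $t_1,\dots,t_i$, the Schwarz lemma gives
\[
|h_1(\zeta)-h_2(\zeta)|\le C\eta\prod_{l\le i}|\zeta-\zeta(t_l)| .
\]
At $\zeta=0$ this yields $b\le C\eta|\zeta(t_1)|$. So \eqref{eq:comp} applies for $t\ge t_i$, and gives $|g(t)|\le C|\zeta(t)|^{1/r_2-1+i}$. Since $r_1(1/r_2-1+i)\to e_i$, we obtain \eqref{eq:jump}.

For the remaining bound, if $b\le c_0|\zeta|$ then \eqref{eq:comp} gives $|g|\le C|\zeta|^{1/r_2-1}$. If $b>c_0|\zeta|$, then, as $E(0)$ is real,
\[
\eta|g|\le|E(\zeta)-E(0)|\le Cb^{1/r_2-1}|\zeta| .
\]
By \eqref{eq:b} this gives $|g|\le Cb^{1/r_2-2}|\zeta|\le C|\zeta|^{\min(1,\,1/r_2-1)}$.
\end{proof}

\subsection{Counting the limit cycles}

\begin{proposition}\label{pr:loop}
If $\ep\neq1$, at most $\nu$ limit cycles tend to the loop along the sequence.
\end{proposition}

\begin{proof}
Suppose that $f_\delta$ has $\nu+1$ distinct positive zeros $w_1,\dots,w_{\nu+1}$ tending to $0$. Let $t_1<t_2<\cdots$ be the points where $g$ changes sign. Along a subsequence, each $t_i$ either converges or does not exist. Let $\sigma\le\infty$ be the number of those which tend to $0$. If $\sigma<\infty$, fix $\rho_1$ so small that $(0,\rho_1]$ contains no other sign change. Put
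\[
R_{i,j}(z)=\frac{(z+t_1)\cdots(z+t_i)}{(z-w_1)\cdots(z-w_j)},\qquad i\le\sigma,\quad j\le\nu+1 .
\]
Apply Cauchy's theorem to $f_\delta R_{i,j}$ in the disc $|z|<\rho$, slit along the negative axis. Along the sequence,
\begin{equation}\label{eq:cauchy}
\int_0^\rho g(t)R_{i,j}(-t)\,dt=-\frac1{2\ii}\int_{|z|=\rho}f_\delta R_{i,j}\,dz\longrightarrow-\frac1{2\ii}\int_{|z|=\rho}f(z)\,z^{i-j}dz .
\end{equation}
The leading term of $f$ is preceded in the scale by $K$ terms from the first list in \eqref{eq:lists} and $K'$ terms from the second, with $K+K'=\nu$. For a common exponent, the logarithmic term is assigned to the second list.

\emph{Case 1: the leading term belongs to the second list.} It is a multiple of $z^{e}$ with $e$ not an integer, or of $z^e\log z$ with $e$ an integer. Here $e=e_{K'}$ and $K=\lceil e\rceil$. In both cases $|\operatorname{Im}f(te^{\ii\pi})|\asymp t^e$ near $0$. So $\sigma\le K'$, since otherwise \eqref{eq:jump} with $i=K'+1$ would fail in the limit. Take $i=\sigma$, $j=\sigma+K+1$ and $\rho=\rho_1$ in \eqref{eq:cauchy}. The integrand on the left has constant sign, and its limit has modulus comparable to $t^{e-K-1}$ near $0$. By Fatou's lemma the integral is unbounded. This contradicts \eqref{eq:cauchy}.

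\emph{Case 2: $f(z)\sim cz^K$ with $c\ne0$.} Now $e_{K'}>K$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:mass}
\lim_{\rho\to0}\ \lim_{\delta\to0}\int_0^\rho g(t)R_{i,i+K+1}(-t)\,dt=-\pi c\qquad(i\le\min(\sigma,K')).
\end{equation}

If $K'=0$, then $K=0$, because $e_0<1$. The integrand in \eqref{eq:mass} is then at most $Ct^{\gamma'-1}$ in modulus, so the limit is $0$, a contradiction.

If $\sigma<K'$, the function $g(t)R_{\sigma,\sigma+K+2}(-t)$ has constant sign on $(0,\rho_1)$, and its integral is bounded by \eqref{eq:cauchy}. Multiplying it by $-(t+w_{\sigma+K+2})$ gives the integrand in \eqref{eq:mass} for $i=\sigma$. Again the limit is $0$.

Finally let $\sigma\ge K'\ge1$, and consider \eqref{eq:mass} for $i=K'$ and for $i=K'-1$. For $t\ge t_{K'}$ we have $|R_{i,i+K+1}(-t)|\le t^{-K-1}$. By \eqref{eq:jump}, both integrands are then bounded by $Ct^{e_{K'}-\vartheta-K-1}$, which is integrable at $0$ for small $\vartheta$. Therefore both integrals over $(0,t_{K'})$ tend to $-\pi c$. On this interval each integrand has constant sign, and their ratio is
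\[
\frac{t_{K'}-t}{-t-w_{\nu+1}}<0 .
\]
So $c=0$, a contradiction.
\end{proof}

\section{The Hamiltonian case}\label{sec:ham}

In suitable affine coordinates $(x,u)$, a quadratic Hamiltonian system with a nondegenerate two-saddle loop has the Hamiltonian
\[
H_0=u(\varphi(u)-x^2),\qquad\deg\varphi\le2,\quad\varphi(0)=1,
\]
and the loop bounds a component of $\{u>0,\ x^2<\varphi(u)\}$, see \cite{GI}. The saddles are $(\pm1,0)$. For $\ep=1$ we have $2\omega_0=dH_0$ with $\varphi=1-u$.

Every quadratic form is the differential of a cubic polynomial plus a combination of $x\,du$, $xu\,du$ and $x^2du$. The polynomials $x$, $\partial_xH_0$, $u\partial_xH_0$, $x\partial_uH_0$ span the cubics which are odd in $x$. By the implicit function theorem, an affine map close to the identity brings every quadratic form close to $dH_0$ to
\[
d(H+\lambda_0x)+(\lambda_1x+\lambda_2xu+\lambda_3x^2)\,du ,
\]
where $H$ is an even cubic close to $H_0$. The parameters are $\lambda$ and $H$. We use $H$ as the coordinate on both cross-sections in $\{x=0\}$. Formula \eqref{eq:dulac} holds with $r=1$.

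The return map is the identity on the Hamiltonian set $\{\lambda_1=\lambda_2=\lambda_3=0\}$ and on the reversible set $\{\lambda_0=\lambda_1=\lambda_2=0\}$. An analytic function vanishing on both sets lies in the ideal $(\lambda_1,\lambda_2,\lambda_0\lambda_3)$. Up to sign, the displacement is therefore
\[
\lambda_1(I_1+o(1))+\lambda_2(I_2+o(1))+\lambda_0\lambda_3(I_3+o(1)),
\]
where the integrals, taken over $\{H_0=z\}$, are those found by Iliev \cite{I98}:
\[
I_1=\oint x\,du,\qquad I_2=\oint xu\,du,\qquad I_3=\oint\frac{x\,du}u .
\]
Indeed, $I_3$ is the derivative at $\lambda_0=0$ of the integral of $x^2du$ over $\{H_0+\lambda_0x=z\}$. As $z\to0$, the integrals $I_1,I_2$ have finite nonzero limits, and $|I_3|\to\infty$.

In this section $\eta=|\lambda_1|+|\lambda_2|+|\lambda_0\lambda_3|$. Fix a sequence of parameters tending to the unperturbed system, with $\eta\ne0$ and $(\lambda_1,\lambda_2,\lambda_0\lambda_3)/\eta\to(\alpha_1,\alpha_2,\alpha_3)$. Put $f=\sum\alpha_iI_i$.

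\begin{proposition}\label{pr:ham}
The number of limit cycles tending to the loop is zero if $\alpha_3\ne0$, at most one if $\alpha_3=0$ and $f(0)\ne0$, and at most two if $\alpha_3=f(0)=0$.
\end{proposition}

\begin{proof}
As in the derivation-division method \cite{R}, we compare the logarithms of the derivatives of the Dulac maps. Number the saddles so that $b=z_1-z_2\ge0$. We count the zeros in a small interval $(0,\rho]$ of
\[
\Psi(w)=\dul_1(z_1+w)-\dul_2(z_1+w),\qquad\Psi/\eta\to\pm f .
\]
Put $\kappa_i=r_i-1$ and $\kappa=\kappa_1-\kappa_2$. Computing the eigenvalues at the saddles, we find that the linear parts of $\kappa_1,\kappa_2$ are $\lambda_3\pm\lambda_1/2$, up to order and a common sign. Both $\kappa_i$ vanish on the Hamiltonian set, and $\kappa$ and $b$ vanish on the reversible set. On the Hamiltonian set $b$ is the difference of the two saddle values of $H+\lambda_0x$. Hence
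\begin{equation}\label{eq:par}
\begin{gathered}
|\kappa|=|\lambda_1|+O(\lambda_0\lambda_3)+o(\eta),\qquad|\kappa_2|=|\lambda_3|(1+o(1))+O(\eta),\\
b=2|\lambda_0|(1+o(1))+O(\eta).
\end{gathered}
\end{equation}

By \eqref{eq:dulac}, $\log\dul_i'(z_i+w)=\kappa_i\log w+\psi_i(w)$. The $\psi_i$ are holomorphic in the parameters and bounded in the norm
\[
\|\psi\|=|\psi(0)|+\sup|w|^{-\gamma}|\psi(w)-\psi(0)| ,
\]
where the supremum is over a fixed sector. They vanish on the Hamiltonian set, where $\dul_i=\mathrm{id}$, and they coincide on the reversible set. The Schwarz lemma and \eqref{eq:par} give
\[
\|\psi_1-\psi_2\|\le C\eta,\qquad\|\psi_2\|\le C(|\kappa_2|+\eta).
\]
Put $\ell=\log(1+b/w)$. Cauchy's estimates give
\begin{align*}
|\psi_2(w)-\psi_2(w+b)|&\le C\|\psi_2\|(w+b)^\gamma\min(\ell,1),\\
w|\psi_2'(w)-\psi_2'(w+b)|&\le C\|\psi_2\|\,w^\gamma\frac b{w+b}.
\end{align*}
The function $L(w)=\log\dul_1'(z_1+w)-\log\dul_2'(z_1+w)$ has the sign of $\Psi'$. For small $\rho$ we obtain
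\begin{gather}
L=\kappa\log w-\kappa_2\tilde\ell+O(\eta),\qquad|\tilde\ell-\ell|\le\tfrac12\min(\ell,1),\label{eq:L}\\
wL'=\kappa+\kappa_2\frac b{w+b}\big(1+O(w^\gamma)\big)+O(\eta w^\gamma).\label{eq:dL}
\end{gather}

We shall use the following consequence, in which $\rho$ is small in terms of $C$:
\begin{equation}\label{eq:sign}
\eta\le C|\kappa_2|\,b\,(w+b)^{-1/4}\quad\Longrightarrow\quad\kappa_2L(w)<0 .
\end{equation}
Indeed, $|\log w|=|\log(w+b)|+\ell$ and $\ell\ge b/(w+b)$. So the hypothesis gives
\[
\eta|\log w|\le C|\kappa_2|\,\ell\,\big((w+b)^{3/4}|\log(w+b)|+b^{3/4}\big),
\]
and the term $\kappa_2\tilde\ell$ dominates in \eqref{eq:L}.

\emph{Suppose that $\alpha_3\ne0$.} Then $\eta\asymp|\lambda_0\lambda_3|$, so $\eta\asymp|\kappa_2|b$ by \eqref{eq:par}. By \eqref{eq:sign}, $\Psi$ is monotone on $(0,\rho]$. Since $\Psi/\eta\to\pm f$ and $|f(w)|\to\infty$ as $w\to0$, the function $\Psi$ moves away from $0$ as $w$ decreases from $\rho$. So it has no zeros.

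\emph{Suppose that $\alpha_3=0$ and $f(0)\ne0$.} For small $\rho$, and far enough in the sequence, $|\Psi(\rho)|\ge\eta|f(0)|/2$. By \eqref{eq:L},
\[
|\Psi'(t)|\le Ct^{-1/4}|L(t)|\le Ct^{-1/4}\big(\eta|\log t|+|\kappa_2|\log(1+b/t)\big).
\]
If $\Psi(w)=0$, integration from $w$ to $\rho$ gives
\[
\eta\le C\eta\rho^{1/2}+C|\kappa_2|\,b\,(w+b)^{-1/4},
\]
with $C$ independent of $\rho$. For small $\rho$, \eqref{eq:sign} now shows that $\Psi'$ is nonzero and has the same sign at all zeros of $\Psi$. So there is at most one zero.

\emph{Suppose that $\alpha_3=f(0)=0$.} Then $\alpha_1\ne0$, because $I_2(0)\ne0$. Hence $|\kappa|\asymp\eta$. Let $L(w)=0$. By \eqref{eq:L}, $b>0$ and
\[
\chi:=-\frac{\kappa_2}\kappa\,\frac b{w+b}\ge\frac{|\log w|-C}{(1+w/b)\,\tilde\ell}.
\]
If $w\ge b$, the denominator is at most $3$. If $w<b$, it is at most
\[
(1+w/b)(\log(b/w)+2)\le|\log w|-|\log b|+4 .
\]
As $\rho$ and $b$ are small, in both cases $\chi\ge1+1/|\log w|$. By \eqref{eq:dL},
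\[
wL'(w)/\kappa=1+O(w^\gamma)-\chi\big(1+O(w^\gamma)\big)<0 .
\]
So $L$ has at most one zero, and $\Psi$ has at most two by Rolle's theorem.
\end{proof}

\section{Proof of the theorems}

Theorem \ref{th:ham} follows from Proposition \ref{pr:ham}. The upper bound in Theorem \ref{th:int} follows from Propositions \ref{pr:laplace}(a) and \ref{pr:cheb}.

\subsection{Upper bounds}
Take a sequence $\delta\to0$ along which the given number of limit cycles occurs in shrinking neighborhoods of $\bar\Pi$. Pass to a subsequence for which a principal part $M$ exists, and each cycle tends to the center, to an oval, or to the loop.

If $\ep\ne1$, then $M\in V_m$ with $m$ as in Proposition \ref{pr:principal}; in particular, $m=2$ for $n=2$. By Proposition \ref{pr:loop}, at most $\nu$ cycles tend to the loop, where $\nu$ is the multiplicity of $M$ at the loop.

If $\ep=1$ and $n=2$, we use Section \ref{sec:ham}, where $z=e^{-2\tau}/4$. By Proposition \ref{pr:laplace}(b), the functions $e^{2\tau}I_i$ are linearly independent elements of $V_2$. So $M$ is a nonzero multiple of $e^{2\tau}f$, and $M\in V_2$. The scale at the loop begins with $\tau e^{2\tau},e^{2\tau}$. Thus the three cases of Proposition \ref{pr:ham} are $\nu=0,1,2$, and again at most $\nu$ cycles tend to the loop.

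Let $SG_m$ be the Laplace transform of $M$. By Hurwitz's theorem and Proposition \ref{pr:cheb}, at most $\deg S-\nu$ cycles tend to ovals.

For the center, translate the perturbed singular point back to its initial position. On $\{x=0\}$ use an analytic coordinate $\varrho$ with $\varrho^2=\tau$. The displacement in this coordinate is holomorphic near $\varrho=0$. After division by $\eta$ it tends to $M(\varrho^2)/(2\varrho)$, which has a zero of order $2(m-\deg S)+1$. The singular point accounts for one zero, and each small limit cycle for two. So at most $m-\deg S$ cycles tend to the center.

The total number is at most
\[
\nu+(\deg S-\nu)+(m-\deg S)=m .
\]
This proves the upper bounds in Theorems \ref{th:quad} and \ref{th:main}.

\subsection{Lower bounds}
An $l$-dimensional space of analytic functions contains a function with $l-1$ simple zeros in any prescribed interval. Simple zeros of the first nonzero Melnikov function give limit cycles. Moreover, $Z_n(\ep)$ is upper semicontinuous in $\ep$, since varying $\ep$ is itself a quadratic deformation and does not change $\bar\Pi$. So we may assume throughout that $\ep$ is irrational.

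By Proposition \ref{pr:laplace}(d), the integrals of odd forms $\theta$ of degree at most $n$ fill $V_n$. The deformations $\omega_0+\delta\theta$ therefore prove the sharpness in Theorem \ref{th:int}, the sharpness in Theorem \ref{th:main} for $k=1$, and the inequality $Z_2(\ep)\ge2$.

For $k=2$, take $Y=u^{n-1}\partial_x$ and $\omega'=x^2A(u)\,dy$ with $\deg A\le n-2$. Consider the deformation of degree $n$
\[
\omega_0+\delta(\Lie_Y\omega_0+\omega')+\delta^2\theta .
\]
After pull-back by the time $-\delta$ map of $Y$, its odd part is
\[
\delta^2\big(\theta-2xu^{n-1}A(u)\,dy\big)+O(\delta^3).
\]
The first Melnikov function vanishes. By Proposition \ref{pr:laplace}(d), the second is an arbitrary element of $V_{2n-2}$, so it can have $2n-2$ simple zeros. This completes the proofs of Theorems \ref{th:quad}, \ref{th:main} and \ref{th:int}.

To prove Theorem \ref{th:lower}, put $l=\lfloor n/2\rfloor$ and $\Phi(x,y)=(x+\xi u^l,y)$, with $\xi\ne0$ small. The integrable form $\Phi^*\omega_0$ is close to $\omega_0$ and has degree at most $2l\le n$. Perturb it by the forms
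\[
x^iu^jdy,\qquad0\le j<l,\quad1\le i\le n-j .
\]
The map $\Phi$ carries them to $(x-\xi u^l)^iu^jdy$. The odd part of such a form is $i(-\xi)^{i-1}xu^edy$ modulo $\Omega_e$, where $e=l(i-1)+j$. By Proposition \ref{pr:laplace}, its integral lies in $V_{e+1}\setminus V_e$. The numbers $e$ are distinct, so these $ln-l(l-1)/2$ integrals are linearly independent. Hence arbitrarily small perturbations of $\Phi^*\omega_0$ have at least
\[
ln-\tfrac12l(l-1)-1\ge\tfrac38n^2-2
\]
limit cycles in a fixed compact part of $\Pi$. Letting $\xi\to0$ proves the theorem.\qed

\begin{remark}\label{rem:unif}
The same argument gives the uniformity theorem of \cite{BG} without a blow up. There the deformation is $\omega_0+p\,\omega'(\delta)$, with $\omega'$ independent of $\ep$. Let $\mathcal A$ be the Noetherian ring of rational functions of $p$ without poles on $(0,1)\setminus\{\frac12\}$. The first decomposition in Proposition \ref{pr:exact} is defined over $\mathcal A$. Carrying the normalization in Proposition \ref{pr:principal} to all orders produces series $\mu_i\in\mathcal A[[\delta]]$ whose orders tend to infinity. By the Artin--Rees lemma there is $m$ such that $\mu_i\in(\delta)\cdot(\mu_0,\mu_1,\dots)$ for all $i>m$. For each $\ep\ne1$, the terms with $i>m$ can then be dropped from \eqref{eq:pp}. Thus $Z(\ep)\le m$ for all $\ep\ne1$, while $Z(1)$ is finite by \cite{G}.
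\end{remark}

\begin{thebibliography}{99}

\bibitem{BG} M. Bobie\'nski, L. Gavrilov, \emph{Finite cyclicity of quadratic slow-fast Darboux systems with a two-saddle loop}, arXiv:1307.4121.

\bibitem{BM} M. Bobie\'nski, P. Marde\v{s}i\'c, \emph{Pseudo-Abelian integrals along Darboux cycles}, Proc. Lond. Math. Soc. 97 (2008), 669--688.

\bibitem{BMN} M. Bobie\'nski, P. Marde\v{s}i\'c, D. Novikov, \emph{Pseudo-Abelian integrals on slow-fast Darboux systems}, Ann. Inst. Fourier 63 (2013); arXiv:1007.2001.

\bibitem{DR06} F. Dumortier, R. Roussarie, \emph{Abelian integrals and limit cycles}, J. Differential Equations 227 (2006), 116--165.

\bibitem{DR09} F. Dumortier, R. Roussarie, \emph{Birth of canard cycles}, Discrete Contin. Dyn. Syst. Ser. S 2 (2009), 723--781.

\bibitem{F} J.-P. Fran\c{c}oise, \emph{Successive derivatives of a first return map, application to the study of quadratic vector fields}, Ergodic Theory Dynam. Systems 16 (1996), 87--96.

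\bibitem{GGI} S. Gautier, L. Gavrilov, I. D. Iliev, \emph{Perturbations of quadratic centers of genus one}, arXiv:0705.1609.

\bibitem{G} L. Gavrilov, \emph{On the number of limit cycles which appear by perturbation of two-saddle cycles of planar vector fields}, Funct. Anal. Appl. 47 (2013), 174--186.

\bibitem{GI} L. Gavrilov, I. D. Iliev, \emph{Perturbations of quadratic Hamiltonian two-saddle cycles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015); arXiv:1306.2340.

\bibitem{I96} I. D. Iliev, \emph{Higher-order Melnikov functions for degenerate cubic Hamiltonians}, Adv. Differential Equations 1 (1996), 689--708.

\bibitem{I98} I. D. Iliev, \emph{Perturbations of quadratic centers}, Bull. Sci. Math. 122 (1998), 107--161.

\bibitem{K} S. Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{LL} C. Li, C. Liu, \emph{A proof of a Dumortier--Roussarie's conjecture}, Discrete Contin. Dyn. Syst. Ser. S 16 (2023).

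\bibitem{LLL} C. Liu, C. Li, J. Llibre, \emph{The cyclicity of the period annulus of a reversible quadratic system}, Proc. Roy. Soc. Edinburgh Sect. A 152 (2022).

\bibitem{MZ} Q. Meng, Y. Zhao, \emph{Cyclicity of period annuli of quadratic codimension four centers}, arXiv:2611.33230.

\bibitem{N} D. Novikov, \emph{On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems}, Geom. Funct. Anal. 18 (2009); arXiv:0704.3217.

\bibitem{O} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, September 2026, github.com/openai/math.

\bibitem{R} R. Roussarie, \emph{Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem}, Progress in Mathematics 164, Birkh\"auser, 1998.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Z} H. \.Zo\l\k{a}dek, \emph{Quadratic systems with center and their perturbations}, J. Differential Equations 109 (1994), 223--273.

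\end{thebibliography}
\end{document}
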